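\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}

\title[The universal theory determines the knot]
{The universal theory of the generalized knot group determines the knot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Nelson and Neumann showed that the isomorphism type of the generalized
knot group $G_2(K)$ determines $K$ up to reflection. We prove, for every
$n\ge2$, that one existential and one universal first-order sentence
suffice to tell $G_n(K)$ from the groups $G_n(K')$ of all other knots.
We also decide when one generalized knot group embeds in another, apart
from one case that we leave open.
\end{abstract}
\maketitle

\section{The universal theory}

Kelly \cite{K} and Wada \cite{Wad} attached to each knot $K$ a sequence
of groups $G_n(K)$. A presentation can be read from a diagram. There is
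a generator for each arc, and a crossing with overpass $x_j$ gives the
relation
$$x_k=x_j^{\pm n}x_ix_j^{\mp n}$$
between the two underpasses. For $n=1$ this is Wirtinger's presentation
of the knot group. We call two knots \emph{equivalent} if a
homeomorphism of $S^3$, possibly reversing orientation, takes one to the
other. Equivalent knots have isomorphic groups $G_n$.

Tuffley \cite{T} confirmed the conjecture of Lin and Nelson \cite{LN}
that $G_n$ separates the square knot from the granny knot for $n\ge2$.
Nelson and Neumann \cite{NN} then proved that $G_2(K)\cong G_2(K')$ only
if $K$ and $K'$ are equivalent, and outlined a proof for $n>2$. Later
work has concentrated on finite quotients. Al Fran and Tuffley \cite{AT}
treated sums of torus knots, and Biswas and Singh \cite{BS}, using work
of Xu \cite{X}, recover a knot from the totality of the finite quotients
of its group with one peripheral element marked.

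We show that the solvability of finitely many systems of equations and
inequations in $G_n(K)$ already separates $K$ from all other knots at
once. An \emph{existential sentence} asserts that at least one of
finitely many finite systems of equations $w=1$ and inequations $w\ne1$,
without constants, has a solution. A \emph{universal sentence} is the
negation of an existential one.

\begin{theorem}\label{main}
For each knot $K$ and each $n\ge2$ there are an existential sentence
$\sigma$ and a universal sentence $\tau$ such that $G_n(K')$ satisfies
both if and only if $K'$ is equivalent to $K$.

Moreover, if $K$ is non-trivial, $m,n\ge2$, and $G_m(K)$ and $G_n(K')$
satisfy the same universal sentences, then $m=n$ and $K'$ is equivalent
to $K$.
\end{theorem}

Universal sentences pass to subgroups, so the last conclusion holds
whenever each of the two groups embeds in the other. For the same reason
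neither sentence can be omitted in general: every $G_n(K)$ contains the
group $\Z$ of the trivial knot, and Section \ref{sec:emb} gives
embeddings $G_2(K)\to G_2(K')$ for inequivalent non-trivial knots. The
theorem fails for $n=1$, as the square and granny knots show. A
precedent is Sela's theorem \cite{S} that rigid torsion-free hyperbolic
groups are distinguished from one another by their first-order theories.
Our groups contain $\Z^2$ and split over it.

The trivial knot is the only one for which $G_n$ is abelian, so from now
on $K$ is non-trivial and $m,n\ge2$. Let $E$ be the exterior of $K$, let
$G=\pi_1E$, and let $P=\langle\mu,\lambda\rangle$ be the peripheral
subgroup. Wada's description of the group is
$$G_m(K)=G*_PQ,\qquad Q=\langle x,\lambda\rangle\cong\Z^2,\qquad x^m=\mu.$$
It is the group of the aspherical space $M_m(K)$ obtained by attaching
to $E$ the mapping cylinder of an $m$--fold covering from $\partial E$
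to the \emph{core torus}. Primed letters denote the corresponding
objects for $G_n(K')$.

The element $x$ normally generates $G_m(K)$, and killing $x^m$ leaves
$\Z/m$. If $i\mid m$, then $\langle G,x^i\rangle\cong G_{m/i}(K)$. Let
$\alpha\colon G_m(K)\to\Z$ be the abelianization. The subgroup
$B=\alpha^{-1}(m\Z)$ is the amalgam over $P$ of the $m$ groups
$x^iGx^{-i}$, $0\le i<m$, so $x^igx^{-i}\mapsto g$ defines a retraction
$\rho\colon B\to G$.

We use geometrization and the standard facts about $3$--manifold groups
collected in \cite{AFW}. Each JSJ piece of $E$ is hyperbolic or Seifert
fibered. The base of a Seifert piece is a disk with two cone points, an
annulus with one cone point, or a disk with at least two holes; in the
last case the piece is a \emph{composing space}. The \emph{root} is the
piece containing $\partial E$. It is Seifert fibered exactly when $K$ is
composite or a cable (see \cite{B}). Here and below torus knots count as
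cables of the trivial knot.

Cables need some notation. Let $K$ be the $(p,q)$--cable of $C$, with
$q\ge2$. Then $E$ is the union of a solid torus with core $c$ and the
exterior $E_C$ of $C$, glued along an annulus with core $h$. Choose
integers with $pu+qv=1$. Then
$$G=\langle c\rangle*_{\langle h\rangle}\pi_1E_C,\qquad
h=c^q=\mu_C^p\lambda_C^q=\mu^{pq}\lambda,$$
$$\mu=ab,\qquad\text{where } a=c^u,\quad b=\mu_C^v\lambda_C^{-u}.$$
Regluing the annulus by the reflection in its core (a Dehn flip) gives a
manifold $E^*$ with the same group $G$ and with peripheral subgroup
$P^*=\langle a^{-1}b,h\rangle$. The classes of $a^{-1}b$ and $h$ in
$H_1(E^*)=\Z$ are the coprime integers $qv-pu$ and $pq$, so $P^*$
generates $H_1(E^*)$. For $m=2$ we get a second splitting
$$G_2(K)=\pi_1E^**_{P^*}Q^*,\qquad Q^*=\langle y,h\rangle\cong\Z^2,
\qquad y=a^{-1}x,$$
in which $\pi_1E^*$ is embedded as
$\langle c,\,x(\pi_1E_C)x^{-1}\rangle$. Indeed, this change of
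generators turns the relations $[x,h]=1$ and $x^2=ab$ into $[y,h]=1$ and
$y^2=a^{-1}(xbx^{-1})$.\footnote{The group $Q^*$ is carried by a
one-sided torus in $M_2(K)$, and it is not conjugate to $Q$, since $y$
is cyclically reduced of length two in $G*_PQ$. So the uniqueness
asserted in \cite[Lemma 1.2]{NN} fails for cables. The theorem of
\cite{NN} is nevertheless true. We do not use it, and it follows from
Theorem \ref{main}.}

Let $(Y,P_Y,Q_Y)$ stand for $(E,P,Q)$ or for $(E^*,P^*,Q^*)$, the second
choice being allowed only if $m=2$ and $K$ is a cable. As in \cite{NN},
the main task is to recognize the core torus. We do so with a finite
test that does not depend on $K'$.

\begin{lemma}\label{core}
There is a finite set $S\subset G_m(K)\setminus\{1\}$ with the following
property. Let $\varphi\colon G_m(K)\to G_n(K')$ be a homomorphism, for
any $n$ and $K'$, that kills no element of $S$. Then $K'$ is non-trivial
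and, for some choice of $Y$ and after a conjugation, $\varphi$ embeds
$Q_Y$ in $Q'$ with $Q_Y\cap\varphi^{-1}(P')=P_Y$. In particular
$m\mid n$.
\end{lemma}

We prove this in the next section. To deduce the theorem we need a
simple observation about the Alexander polynomial $\Delta_K$.

\begin{lemma}\label{torus}
If $f\colon G\to G'$ has image of finite index, then
$\deg\Delta_{K'}\le\deg\Delta_K$. If in addition both knots are torus
knots, and either the degrees are equal or $f$ is injective, then the
knots are equivalent.
\end{lemma}

\begin{proof}
The map $f$ is injective on $H_1$, so $f([G,G])=f(G)\cap[G',G']$ has
finite index in $[G',G']$. The inequality follows because
$\deg\Delta_K=\dim H_1([G,G];\mathbb Q)$.

Let the knots be torus knots of types $(p,q)$ and $(p',q')$, with
positive entries. The commutator subgroups are free of ranks
$(p-1)(q-1)$ and $(p'-1)(q'-1)$. If the ranks are equal, $f$ maps one
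commutator subgroup isomorphically onto the other, so $f$ is injective.
If $f$ is injective, factoring out centers embeds $\Z/p*\Z/q$ in
$\Z/p'*\Z/q'$, so each of the coprime numbers $p,q$ divides $p'$ or
$q'$. Since $(p'-1)(q'-1)\le(p-1)(q-1)$, this forces
$\{p,q\}=\{p',q'\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $n$, take $m=n$, and choose a set $S$ for one knot in each
non-trivial equivalence class. Let $\sigma_K$ say of a group that it
receives a homomorphism from $G_n(K)$ killing no element of $S$. This is
an existential sentence, since $G_n(K)$ is finitely presented. Write
$K\succeq K'$ if $G_n(K')$ satisfies $\sigma_K$. Clearly $K\succeq K$.

Suppose $K\succeq K'$, and take $\varphi$ and $Y$ as in Lemma
\ref{core}. Since $P_Y$ generates $H_1(Y)$, we have
$\varphi(\pi_1Y)\subset B'$. The homomorphism
$\rho'\varphi\colon\pi_1Y\to G'$ embeds $P_Y$ in $P'$, so it is induced
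by a map $(Y,\partial Y)\to(E',\partial E')$ of non-zero degree. In
particular its image has finite index. The doubles $DE$ and $DE^*$ are
homotopy equivalent, since both are aspherical and their group is the
unique subgroup of index two in $G_2(K)$. So for either choice of $Y$
we obtain a map $DE\to DE'$ of non-zero degree. Note that $DE'$ is
aspherical, and is non-geometric unless $K'$ is a torus knot.

We claim that, given $K$, there are only finitely many such $K'$. Lemma
\ref{torus} allows only finitely many torus knots. By Liu
\cite[Theorem 1.1]{L}, a closed orientable $3$--manifold maps with
non-zero degree onto only finitely many irreducible non-geometric
$3$--manifolds. So the other knots $K'$ have only finitely many doubles
$DE'$. If the root of $E'$ is hyperbolic, then $E'$ is one side of a JSJ
torus of $DE'$. If $K'$ is a cable, the exterior of its companion is one
side of such a torus, and the cabling slope is the fiber on the other
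side. If $K'$ is composite, the exteriors of its prime summands are
bounded by distinct JSJ tori. As knots are determined by their exteriors
\cite{GL}, each double arises from only finitely many knots, and the
claim follows.

We claim next that $K\succeq K'\succeq K$ only if the knots are
equivalent. If both are torus knots, this follows from Lemma
\ref{torus}. Otherwise we may assume that $K$ is not a torus knot. By
Wang \cite[Corollary 4.3]{Wan}, a closed orientable aspherical
$3$--manifold with a self-map of degree greater than one is covered by a
torus bundle or by the product of a surface and a circle, and so is
geometric. Hence the composite $DE\to DE'\to DE$ has degree $\pm1$. It
is therefore surjective on $\pi_1$, and bijective because $3$--manifold
groups are Hopfian. Thus $Y\to E'$ has degree $\pm1$ and induces an
isomorphism, so $Y\cong E'$ by Waldhausen \cite{Wal}. If $Y=E$ we are
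done by \cite{GL}. If $Y=E^*$, the root of $E'$ has an exceptional
fiber, so $K'$ is a cable. Then $K$ and $K'$ are prime knots with
isomorphic groups, and such knots are equivalent
\cite[Corollary 2.1]{GL}.

Now let $\sigma=\sigma_K$, and let $\tau$ say that $\sigma_{K'}$ fails
for each of the finitely many classes $K'\ne K$ with $K\succeq K'$. By
the second claim $G_n(K)$ satisfies both sentences. For any other knot
$K'$, either $\sigma$ fails in $G_n(K')$, or $K\succeq K'$ and $\tau$
fails because $K'\succeq K'$.

Finally, if $G_m(K)$ and $G_n(K')$ satisfy the same universal sentences,
they satisfy the same existential ones. Lemma \ref{core}, applied in
both directions, gives $m=n$, and the first part applies.
\end{proof}

\section{The core torus}

This section proves Lemma \ref{core}. The set $S$ will contain
$\lambda$, which lies in the commutator subgroup, so we may assume that
$K'$ is non-trivial. Put $\Gamma=G_n(K')$.

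\begin{lemma}\label{kernel}
Every non-trivial finitely generated subgroup of $\Gamma$ maps onto
$\Z$. Hence $\Gamma$ is torsion-free, and a non-trivial homomorphism
$\varphi\colon G_m(K)\to\Gamma$ has $\ker\varphi\subset\ker\alpha$.
\end{lemma}

\begin{proof}
The first property, local indicability, holds for knot groups \cite{HS}
and free groups, and is preserved by extensions. The kernel of $\rho'$
meets each conjugate of $G'$ trivially, so it is free, and
$\Gamma/\ker\alpha'=\Z$ with $\ker\alpha'\subset B'$. For the last
statement, any epimorphism $G_m(K)\to\Z$ is $\pm\alpha$.
\end{proof}

In particular, if $A\cong\Z^2$ is a subgroup of $G_m(K)$ with
$\alpha(A)\ne0$, then $\varphi$ is injective on $A$ as soon as it does
not kill a generator of $A\cap\ker\alpha$. For the use of the longitude
as such a test element, compare \cite{BRW}.

Split $\Gamma$ along $\partial E'$ and the JSJ tori of $E'$, and let
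$\mathcal T$ be the Bass--Serre tree. We call the vertices corresponding
to $Q'$ \emph{walls}, and the others \emph{pieces}. An element or
subgroup is \emph{elliptic} if it fixes a vertex. We use the following
properties.
\begin{enumerate}
\item\label{t1} Edge groups are isomorphic to $\Z^2$. The $n$ edges at a
wall all have the same group. The groups of two edges at a piece meet in
the center of the piece group, which is trivial for a hyperbolic piece
and is generated by the fiber for a Seifert piece.
\item\label{t2} In a piece group, edge groups are maximal abelian and
non-central elements have abelian centralizers. An element with
non-cyclic centralizer has the same centralizer as its $m$-th power.
\item\label{t3} If $A\cong\Z^2$ has a subgroup of finite index that
fixes an edge $e$, then $A$ fixes either $e$ or a wall at an end of $e$.
\item\label{t4} An element with non-abelian centralizer in $\Gamma$ is
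elliptic.
\end{enumerate}
The first two are standard. For the last part of \eqref{t2}, note that a
non-central element with a central power is a power of an exceptional
fiber, and has cyclic centralizer. In \eqref{t3}, the fixed tree of the
subgroup is preserved by $A$, and by \eqref{t1} it is $e$ or the star of
a wall. For \eqref{t4}, the centralizer of a non-elliptic element acts
on its axis by translations. If the kernel of this action is
non-trivial, it lies in the fiber subgroup of every piece on the axis.
Adjacent Seifert pieces have different fibers, so the axis alternates
between walls and copies of the root. As $\alpha'$ is non-zero on the
fiber of the root, the kernel is central, and the centralizer is
abelian.

The next lemma keeps the core torus out of the tori of $E'$. The Smith
conjecture plays a similar role in the study of coverings between knot
exteriors \cite{GW}.

\begin{lemma}\label{smith}
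If $\varphi\colon G_m(K)\to\Gamma$ does not kill $\lambda$, then
$\varphi(Q)$ fixes no edge of $\mathcal T$.
\end{lemma}

\begin{proof}
Suppose otherwise. We may then assume $\varphi(Q)\subset\pi_1t$ for an
incompressible torus $t$ in the interior of $E'$. Since $x$ normally
generates, $\varphi$ has image in $B'$. Put $\psi=\rho'\varphi$, and let
$Z$ be the cover of $E'$ corresponding to the image of $\psi$. By Lemma
\ref{kernel}, $\psi$ is injective on $Q$, and $H_1(Z)\cong\Z$ is
generated by $\psi(x)$. So $t$ lifts to a torus $\tilde t\subset Z$ with
$\psi(Q)\subset\pi_1\tilde t$. The restriction of $\psi$ to $G$ is
induced by a map $E\to Z$ taking $\partial E$ to $\tilde t$ with
non-zero degree. Hence $\tilde t$ is rationally null-homologous, so it
is the entire boundary of a compact submanifold $Z_1$. Let $Z_2$ be the
closure of $Z\setminus Z_1$.

A compact aspherical core of $Z$ has non-empty boundary without spheres,
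so $\chi(Z)\le0$. As $b_1(Z)=1$, this gives $H_2(Z)=0$, and
Mayer--Vietoris gives $H_1(Z_1)\oplus H_1(Z_2)\cong\Z^3$. Since
$H_1(Z,\tilde t)=0$, both maps $H_1(\tilde t)\to H_1(Z_i)$ are onto. The
first is not injective, by duality, so the second is an isomorphism.
Abelianizing $\pi_1Z_2$ therefore retracts $\pi_1Z$ onto $\pi_1Z_1$.

We obtain an epimorphism $G_m(K)\to\pi_1Z_1$ sending $x$ to the
peripheral element $\psi(x)$. This element normally generates, so $Z_1$
is the exterior of a knot in a homotopy sphere, with meridian $\psi(x)$.
The knot is non-trivial because $\tilde t$ is incompressible. But
killing $\psi(x)^m$ leaves $\Z/m$, so its $m$--fold cyclic branched
cover is simply connected. This contradicts the Smith conjecture
\cite{MB}.
\end{proof}

Hyperbolic pieces are handled by the limiting argument of
Morgan--Shalen, Bestvina and Paulin.

\begin{lemma}\label{hyp}
For each hyperbolic JSJ piece $X$ of $E$ there is a finite set
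$S_X\subset\pi_1X\setminus\{1\}$, independent of $n$ and $K'$, such that
the image of any homomorphism $\pi_1X\to\Gamma$ killing no element of
$S_X$ fixes a hyperbolic piece of $\mathcal T$.
\end{lemma}

\begin{proof}
We first find a finite set with the following property: if a
homomorphism from $\pi_1X$ kills none of its elements, and the target
acts on a simplicial tree with abelian edge groups, then the image has a
fixed point.

If there is no such set, there are homomorphisms $\varphi_i$, killing
each non-trivial element for only finitely many $i$, whose images act
without a fixed point on such trees $T_i$. Fix a finite generating set
of $\pi_1X$. Base $T_i$ at a point that minimizes the largest
displacement of a generator, and rescale to make this displacement $1$.
An ultralimit is an $\mathbb R$--tree on which $\pi_1X$ acts without a
fixed point.

Suppose $g_1,\dots,g_4$ fix an arc of the limit. For almost all $i$ they
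act by short translations on the middle part of an approximating arc in
$T_i$. So $[g_1,g_2]$ and $[g_3,g_4]$ fix a common edge, and their
images under $\varphi_i$ commute. Hence they commute in $\pi_1X$. Thus
arc stabilizers are solvable. Solvable subgroups of $\pi_1X$ are abelian
and satisfy the ascending chain condition, so the action is stable. By
\cite[Theorem 9.5]{BF}, a finitely presented group with a non-trivial
minimal stable action splits over a subgroup which is an extension of a
group fixing an arc by an abelian group. So $\pi_1X$ splits over an
abelian subgroup. This is impossible, as $X$ contains no essential
sphere, disk, annulus or torus.

Let $S_X$ consist of the set just found and a non-trivial commutator.
The image of $\pi_1X$ then fixes a vertex of $\mathcal T$, which is not
a wall. Nor is it a Seifert piece: the base group of such a piece is a
free product of cyclic groups, so the piece group acts on a tree with
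abelian vertex groups, and the image would be abelian.
\end{proof}

\begin{proof}[Proof of Lemma \ref{core}]
Put $\lambda$ in $S$, so that $\varphi$ is injective on $Q$. It suffices
to show that $\varphi(P)$ fixes an edge. For then \eqref{t3} and Lemma
\ref{smith} let us assume $\varphi(P)\subset P'$ and
$\varphi(Q)\subset Q'$. We have
$Q\cap\varphi^{-1}(P')=\langle x^i,\lambda\rangle$ for some $i\mid m$,
and $i<m$ would contradict Lemma \ref{smith} for $G_{m/i}(K)$. So the
lemma holds with $Y=E$. We will find such an edge in all cases but the
very last, where we prove the lemma directly with $Y=E^*$.

\smallskip
\emph{The root $X$ of $E$ is hyperbolic.} Put $S_X$ in $S$. Then
$\varphi(P)\cong\Z^2$ lies in the group of a hyperbolic piece, so it is
peripheral there and fixes an edge.

\smallskip
\emph{$K$ is composite.} The longitude $\lambda_1$ of a prime summand
commutes with $\mu$ and does not lie in $P$, so $[x,\lambda_1]\ne1$. Put
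this commutator in $S$, and let $\xi=\varphi(x)$. Then $\xi^m$ has
non-abelian centralizer, so $\xi$ is elliptic by \eqref{t4}.

Suppose $\xi$ fixes a piece. In the group of any piece that it fixes,
$\xi$ has non-cyclic centralizer: either it fixes an edge there, or that
piece is its only fixed vertex and is fixed by $\varphi(Q)$. By
\eqref{t1} and \eqref{t2}, $\xi$ then fixes every edge that is fixed by
$\xi^m$ and has an end fixed by $\xi$. So $\xi$ and $\xi^m$ have the
same fixed tree. This tree is preserved by $\varphi(\lambda_1)$, so it
is also fixed by $\xi_1=\varphi(\lambda_1x\lambda_1^{-1})$. Now
$\xi_1^m=\xi^m$, so $\xi_1$ commutes with $\xi$ by \eqref{t2}. As
$\Gamma$ is torsion-free, $\xi_1=\xi$, contrary to the choice of $S$.

Thus $\xi$ fixes only a wall, and we may assume $\varphi(Q)\subset Q'$.
The centralizer of $\xi^m$ is not contained in $Q'$, so $\xi^m$ fixes an
edge at this wall and lies in $P'$. Also
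$\varphi(\lambda)\in Q'\cap\ker\alpha'\subset P'$. Hence
$\varphi(P)\subset P'$.

\smallskip
\emph{$K$ is a cable.} For any $m$ put $y=a^{-1}x$ and
$g=a^{-1}x^{-1}ax^{-1}$. We put in $S$:
\begin{itemize}
\item $[a,b]$, $[a,y^2]$ and, if $m\ge3$, $[g,y^2]$, all of which are
non-trivial by the normal form theorem for amalgams;
\item if $m=2$, a generator of $Q^*\cap\ker\alpha$;
\item if $C$ is non-trivial, the element $\lambda_C$, together with
$S_{X_1}$ if the root $X_1$ of $E_C$ is hyperbolic, and a non-trivial
commutator of $\pi_1X_1$ if it is Seifert fibered.
\end{itemize}
Then $\varphi$ is injective on
$\langle b,h\rangle=\langle\mu_C,\lambda_C\rangle$, and on $Q^*$ if
$m=2$. We let $G_m(K)$ act on $\mathcal T$ through $\varphi$.

By \eqref{t4}, $h$ is elliptic, and hence so is $a$. So is $b$. Indeed,
if $C$ is trivial, a power of $b$ is a power of $h$. If $X_1$ is
hyperbolic, Lemma \ref{hyp} applies. If $X_1$ has fiber $h_1$, then
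$h_1$ is elliptic by \eqref{t4}, and $\langle h,h_1\rangle$ has finite
index in $\langle b,h\rangle$.

\smallskip
Suppose first that $x$ is elliptic. Then $a$, $b$ and $ab$ are elliptic
and commute with $h$, so $\langle a,b,h\rangle$ fixes a vertex $w$. As
$\varphi(h)\ne1$ is central in the non-abelian image of this group, $w$
is a Seifert piece and $\varphi(h)$ is a power of its fiber. The group
$Q=\langle x,h\rangle$ is elliptic too. If it fixes a vertex other than
$w$, then $P$ fixes an edge, as required. So assume that $x$ fixes $w$.
We derive a contradiction, using bars for images in the group of the
base orbifold of $w$.

The element $\bar a$ is non-trivial of finite order, $\bar x$ has
infinite order, and $\bar y^2\ne1$. If $m=2$ then $\bar y$ has infinite
order. If $C$ is trivial then $\bar b$ has finite order. Otherwise
$b$ fixes an edge at $w$, so that $\bar b$ is peripheral. This is clear
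if $X_1$ is hyperbolic, since $b$ then fixes a hyperbolic piece as well
as $w$. If $X_1$ is Seifert fibered, the centralizer of $\varphi(h_1)$
is abelian in the group of $w$ but not in $\Gamma$. So $h_1$ fixes an
edge at $w$, and by \eqref{t2} so does $b$.

The group $H=\langle\bar a,\bar x\rangle$ is non-abelian, since the
fiber has infinite order in the homology of the piece. It is the group
of a compact orientable $2$--orbifold with boundary, the core of a cover
of the base, and there too $\bar b$ is peripheral or of finite order. As
$H$ has rank two and has torsion, this orbifold is a disk with two cone
points or an annulus with one. Thus
$H=\langle e_1\rangle*\langle e_2\rangle$ with
$\bar a\in\langle e_1\rangle$, and
\begin{equation}\tag{$*$}\label{star}
\text{$\bar b$ is conjugate to a power of $e_1$, of $e_2$, or of $e_1e_2$.}
\end{equation}
Killing $\bar a$ leaves a cyclic group, so $\bar a$ generates
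$\langle e_1\rangle$. Write $\bar x=\bar a^iz\bar a^j$, where $z$ is a
reduced word beginning and ending in $\langle e_2\rangle$. If $z$ had
length greater than one, each of its non-trivial powers would be a word
of the same kind, and $\langle\bar a,z\rangle$ would not contain $e_2$.
So $z$ generates $\langle e_2\rangle$. After conjugating $e_2$ by a
power of $e_1$ we may write $\bar x=\bar a^iz$, and then
$\bar b=\bar a^{-1}(\bar a^iz)^m$. There are three cases.
\begin{itemize}
\item If $\bar a^i\ne1,\bar a$, then $\bar b$ is cyclically reduced and
contains the two different letters $\bar a^{i-1}$ and $\bar a^i$.
\item If $\bar a^i=1$, then $z=\bar x$ has infinite order, so
$z=e_2^{\pm1}$, and $\bar b=\bar a^{-1}z^m$.
\item If $\bar a^i=\bar a$, then $z=\bar y$, and $\bar b$ is conjugate
to the cyclically reduced word $z^2\bar a(z\bar a)^{m-2}$. For $m\ge3$
this contains the different letters $z^2$ and $z$. For $m=2$ we again
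have $z=e_2^{\pm1}$ of infinite order.
\end{itemize}
Each case contradicts \eqref{star}.

\smallskip
Suppose finally that $x$ is not elliptic. Then the fixed trees of $a$
and $b$ are disjoint. If $I$ is the shortest segment joining them, then
$I\cup aI$ is a fundamental segment of the axis of $ab=x^m$. Rescale and
identify the axis with $\mathbb R$ so that $I=[-m,0]$ and $a$ fixes $0$.
Then
$$x(s)=s+2\quad(s\in\mathbb R),\qquad a(s)=-s\quad(s\in[-m,0]).$$
It follows that $y$ reverses the segment $[-2,0]$, and that $g$ fixes
$[2-m,0]$ pointwise. If $m\ge3$, then $g$ and $y^2$ fix a common edge,
so $\varphi$ kills $[g,y^2]$, a contradiction. Hence $m=2$. The elliptic
element $h$ commutes with $x$, so it fixes the axis pointwise. Thus
$\varphi(P^*)=\varphi\langle y^2,h\rangle\cong\Z^2$ fixes $[-2,0]$. The
midpoint of this segment is a vertex, since no element inverts an edge,
and it is a wall by \eqref{t1}. The element $y$ fixes this wall and
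moves its edges, so the lemma holds with $Y=E^*$.
\end{proof}

\section{Embeddings of generalized knot groups}\label{sec:emb}

Theorem \ref{main} suggests that a single embedding of $G_n(K)$ in
$G_n(K')$ might already force the knots to be equivalent. This is false
for $n=2$, because of the second splitting. Under one restriction we can
list all the exceptions. Let $T_{r,s}$ denote the $(r,s)$ torus knot.

\begin{theorem}\label{emb}
Let $K$ be non-trivial and $m,n\ge2$. Assume that $K$ is not a
satellite, or that $K'$ is not a hyperbolic knot with a lens space
surgery of even order. Then $G_m(K)$ embeds in $G_n(K')$ if and only if
$m\mid n$ and one of the following holds:
\begin{itemize}
\item $K$ and $K'$ are equivalent;
\item $m=2$ and, up to equivalence, $K'$ is the $(p',q)$--cable and $K$
the $(-p',q)$--cable of $T_{r,s}$, where $q,r,s\ge2$ and $p'=qrs\pm1$.
\end{itemize}
\end{theorem}

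The two cables are inequivalent: the fibers on the two sides of the JSJ
torus meet once for $K'$ and $2qrs\pm1$ times for $K$. The simplest
example is given by the $(-11,2)$-- and $(11,2)$--cables of the
right-handed trefoil.

Call a slope \emph{cyclic of order $k$} if its filling has group $\Z/k$.
By the cyclic surgery theorem \cite{CGLS}, the cyclic slopes of a
non-trivial knot that is not a torus knot are the meridian and at most
two consecutive integers. By Property P \cite{KM}, only the meridian has
order $1$. A satellite with a non-meridional cyclic slope is a cable
\cite{BL,Wu}. The slope $\mu^k\lambda^l$ of $T_{r,s}$ is cyclic exactly
when $k=rsl\pm1$ \cite{Mo}.

Gonz\'alez-Acu\~na and Whitten \cite{GW} proved that a covering between
exteriors of non-trivial knots is cyclic. If it has degree $k$, then the
meridian upstairs maps homeomorphically onto a cyclic slope of order
$k$. Indeed, the deck group extends over $S^3$, where it acts freely by
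the Smith conjecture.

Let $\varphi\colon G_m(K)\to G_n(K')$ be injective. Lemma \ref{core}
applies, so $m\mid n$. Take $Y$ as in that lemma.

\begin{lemma}\label{cover}
Under the assumption of Theorem \ref{emb} there is a covering $Y\to E'$
that induces $\varphi$ on $P_Y$.
\end{lemma}

\begin{proof}
Realize $\varphi|\pi_1Y$ by a map $Y\to M_n(K')$ that takes $\partial Y$
to the core torus. Homotope it so that the preimage of $\partial E'$ is
a closed incompressible surface with as few components as possible. By
injectivity these components are tori, and the parts of $Y$ that go to
the mapping cylinder are copies of $T^2\times I$. Consider a part that
goes to $E'$. By Waldhausen's theorem \cite[Theorem 6.1]{Wal}, its map
is homotopic as a map of pairs to a covering, unless it is a product
that can be pushed into $\partial E'$, and minimality excludes this.
Collapse the copies of $T^2\times I$. Then $Y$ is cut by essential tori
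into \emph{regions}, each covering $E'$. The coverings are homotopic on
common tori, so they combine to a map $f\colon Y\to E'$ inducing
$\varphi$ on $P_Y$. We suppose that there is more than one region, and
derive a contradiction.

Each of the tori bounds a knot exterior on the side away from
$\partial Y$. For $Y=E^*$ this is because the tori can be isotoped into
$E_C$. In that case the root of $E^*$, which has an exceptional fiber,
covers the root of $E'$, so $K'$ is a cable.

Suppose $K'$ is a cable, say the $(p',q')$--cable of $C'$, and let $E_1$
be an innermost region. On both sides of $\partial E_1$ lie Seifert
manifolds covering the root of $E'$, and their fibers match. So
$\partial E_1$ is a non-peripheral vertical torus in a Seifert piece of
$Y$. Only composing spaces contain such tori, and the fiber is then the
meridian of $E_1$. Thus $h'$ is a cyclic slope. But killing $h'$ in $G'$
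leaves the free product of $\Z/q'$ with the group of $p'/q'$ surgery on
$C'$, and both factors are non-trivial.

So $K'$ is not a cable, $Y=E$, and $K$ is a satellite. Choose a region
$N$ whose inner neighbors $E_1,\dots,E_d$, with $d\ge1$, are all
innermost. Let $E_i\to E'$ have degree $k_i$ and take the meridian of
$E_i$ to the cyclic slope $\gamma_i$. The union
$E_0=N\cup E_1\cup\dots\cup E_d$ is a knot exterior. Let $\gamma\in P'$
be the image of its meridian $\mu_0$. The group $f_*(\pi_1E_0)$ contains
each $f_*(\pi_1E_i)$, so it is the group of a cyclic cover of $E'$ whose
degree $k$ divides every $k_i$. It is normally generated by $\gamma$, so
this cover is a knot exterior with meridian $\gamma$. Hence $\gamma$ is
a cyclic slope of order $k$. From the list of cyclic slopes, either all
$\gamma_i$ equal $\gamma$, or $\gamma$ is the meridian and some
$k_i>1$.

In the first case $\gamma$ lifts to every boundary torus of $N$, so
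$N\to E'$ extends to a covering of the $\gamma$--filling of $E'$. It is
therefore cyclic. But cyclic covers of $E'$ have connected boundary, and
$N$ does not.

In the second case $K'$ is hyperbolic and $\gamma_i$ is an integral lens
space slope. The covering $N\to E'$ extends to an immersion in $S^3$ of
the $\mu_0$--filling of $N$. This filling is the complement in a
$3$--sphere of the disjoint knot exteriors $E_1,\dots,E_d$, and the
meridian of $E_i$ bounds a disk in it, by a theorem of Schubert
\cite[Proposition 2.1]{B}. So $\gamma_i$ bounds an immersed disk in
$S^3$ that gives it the same framing as $\partial E'$ does, namely
$\pm k_i$. The framing given by an immersed disk is even: shrink the
disk in itself until it is embedded, and note that each crossing change
of the boundary changes the framing by $\pm2$. So $k_i$ is even,
contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{emb}]
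Let $k$ be the degree of the covering in Lemma \ref{cover}. If $k=1$,
the knots are equivalent, as in the proof of Theorem \ref{main}. If one
of them is a torus knot, so is the other, and they are equivalent by
Lemma \ref{torus}. Assume that neither of these happens.

If $Y=E$, then $\varphi(\mu)=\mu'^{\pm k}\lambda'^l$ is a cyclic slope,
with $l\ne0$ as $k>1$. It is an $m$-th power in $Q'$, so $m\mid l$. This
contradicts the cyclic surgery theorem.

So $m=2$ and $Y=E^*$. Thus $K$ is the $(p,q)$--cable of $C$ and $K'$ is
the $(p',q')$--cable of $C'$, with $C$ and $C'$ non-trivial. The
covering restricts to a covering of roots and a covering
$E_C\to E_{C'}$, both of degree $k$. If the induced covering of base
annuli has degree $d$, then $q\mid q'$ and $1-1/q=d(1-1/q')$. So $d=1$
and $q=q'$. Reflecting $K$ if necessary, we have
\begin{equation}\label{map}
\mu_C\mapsto\mu_{C'}^k\lambda_{C'}^l,\qquad
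\lambda_C\mapsto\lambda_{C'},\qquad h\mapsto h'^{\,\delta k},
\end{equation}
where $l\ne0$ and $\delta=\pm1$. Comparing exponents gives
$p=\delta p'$ and $pl+q=\delta kq$, so $l=qj$ for an integer $j$. By the
cyclic surgery theorem $C'$ is a torus knot. Reflecting both knots if
necessary, $C'=T_{r,s}$ with $r,s\ge2$. Then $k=rsl+\epsilon$ with
$\epsilon=\pm1$, so $j>0$, and our equations become
$$(p'-qrs)j=\epsilon-\delta.$$
As $p'$ is prime to $q$, it follows that
$$\delta=-\epsilon,\qquad j\in\{1,2\},\qquad p'=qrs+2\epsilon/j.$$
By Lemma \ref{torus}, $C$ is $T_{r,s}$ or its reflection. Its fiber is
$\mu_C^{rs}\lambda_C^\epsilon$, since this maps to a power of the fiber
of $C'$. So $C=T_{r,\epsilon s}$, and $K$ is equivalent to the
$(-p',q)$--cable of $T_{r,s}$.

To exclude $j=1$ we compute the image of $y^2$, which is the element
$a^{-1}b$ of $\pi_1E^*$. The first homology of the root of $E'$ is free
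on $\mu'$ and $\lambda_{C'}$, with
$$\mu_{C'}=q\mu',\qquad\lambda'=q\lambda_{C'},\qquad
c'=p'\mu'+\lambda_{C'},$$
and $P'$ injects into it. The class of $c$ maps to $\delta kc'$. Using
\eqref{map} and $\delta k+1=-\epsilon rsl$, we find
\begin{equation}\label{square}
a^{-1}b\mapsto\mu'^{\,k(1-2pu)}\,\lambda'^{\,j(v+\epsilon rsu)}.
\end{equation}
For even $n$, this element has a square root in $Q'\setminus P'$ exactly
when the first exponent is odd and the second is even. The element
$\varphi(y)$ is such a root. If $j=1$, then $q$ is odd, being prime to
$p'=qrs\pm2$. As $k=qrs\pm1$ is odd, $rs$ is even. So $p$ is even, $v$
is odd, and the second exponent is odd, a contradiction. Hence $j=2$ and
$p'=qrs+\epsilon$.

Conversely, $G_m(K')$ embeds in $G_n(K')$ whenever $m\mid n$, so it
remains to embed $G_2(K)$ in $G_2(K')$ for the two cables. Put
$$p'=qrs+\epsilon,\quad \delta=-\epsilon,\quad p=\delta p',\quad l=2q,
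\quad k=2qrs+\epsilon.$$
The slope $\mu_{C'}^k\lambda_{C'}^l$ of $C'=T_{r,s}$ is cyclic. So the
$k$--fold cyclic cover of $E_{C'}$ is a knot exterior $E_C$ satisfying
\eqref{map}, and $C=T_{r,\epsilon s}$ as above. Let $K$ be its
$(p,q)$--cable. Sending $c$ to $c'^{\,\delta k}$ extends the inclusion
of $\pi_1E_C$ to a homomorphism $\psi\colon\pi_1E^*\to G'$. Since $k$ is
prime to $p'q$, the preimage of $\langle h'\rangle$ in each factor is
$\langle h\rangle$, so $\psi$ is injective.

Define $a'$ and $b'$ using $u'=\delta u$ and $v'=v$. Modulo
$\langle h'\rangle$ we then have $\psi(a^{-1})=a'^{\,\delta}$, because
$-\delta k\equiv1\pmod q$. Likewise $\psi(b)=b'^{\,\delta}$, because
$qkv-p'(lv-u)=\delta$. After conjugating by $a'$ if $\delta=-1$, we
therefore have $\psi(P^*)\subset P'$. As $P^*$ is maximal abelian,
$\psi^{-1}(P')=P^*$. By \eqref{square} with $j=2$, the element
$\psi(a^{-1}b)$ has a square root in $Q'\setminus P'$. Sending $y$ to
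this root extends $\psi$ to a homomorphism
$\pi_1E^**_{P^*}Q^*\to G'*_{P'}Q'$. It takes reduced words to reduced
words, so it is injective.
\end{proof}

We have not been able to remove the assumption in Theorem \ref{emb}, and
we know no example showing that it is needed. It is used only in the
last paragraph of the proof of Lemma \ref{cover}, and it plays no part
in Theorem \ref{main}. For links the analogue of Theorem \ref{main}
fails, since even the isomorphism type of $G_n$ is then not a complete
invariant \cite{NN}.

\end{document}
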